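\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Var}{\mathsf V}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\cont}{\operatorname{c}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Strong nonfinite basability of $S_7$]
{An elementary proof of the strong nonfinite basability of $S_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Yue and Shao. If $A$ is a finite
additively idempotent semiring and $\mathcal N$ consists of the members
of $\Var(S_7)$ that satisfy $x^2y\approx x^2$, then no variety between
$\mathcal N$ and $\Var(A)$ can be defined by identities in boundedly
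many variables. In particular, $S_7$ is strongly nonfinitely based.
The earlier proofs use semilinear sets and random hypergraphs. Our
hypergraph is explicit, and the only combinatorial principle we invoke
is the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By an \emph{ai-semiring} (additively idempotent semiring) we mean a
semilattice $(S,+)$ equipped with an associative multiplication that
distributes over $+$ from the left and from the right. The signature is
$\{+,\cdot\}$ throughout, and $\Var(A)$ is the variety that $A$
generates. An ai-semiring is \emph{flat} if it has a multiplicative
zero $0$ and $x+y=0$ whenever $x\ne y$.

An algebra $A$ is \emph{finitely based} when $\Var(A)$ can be defined
by finitely many identities. Zhao, Ren, Crvenkovi\'c, Shao and
Dapi\'c~\cite{ZRCS} showed that every ai-semiring of order three is
finitely based, except possibly the commutative flat semiring $S_7$
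given by
\[
\begin{array}{c|ccc}
 +&1&a&0\\\hline
 1&1&0&0\\
 a&0&a&0\\
 0&0&0&0
\end{array}
\qquad
\begin{array}{c|ccc}
 \cdot&1&a&0\\\hline
 1&1&a&0\\
 a&a&0&0\\
 0&0&0&0
\end{array}.
\]
Jackson, Ren and Zhao~\cite{JRZ} then used semirings built from
hypergraphs to show that $S_7$ is indeed an exception.

A finite ai-semiring is \emph{strongly nonfinitely based} if it lies in
no variety generated by a finitely based finite ai-semiring. After
partial results such as those of~\cite{WRZ,GJRZ}, this property was
established for $S_7$ by Wang, Yin and Wang~\cite{WYW} and by Yue and
Shao~\cite{YS}. The proof from~\cite{WYW} is presented again
in~\cite[Section~6]{Wang}.

The result of Yue and Shao is the stronger of the two. Let $\mathcal N$
be the variety of all members of $\Var(S_7)$ that satisfy
$x^2y\approx x^2$. A variety is of \emph{infinite axiomatic rank} if it
has no identity basis with a bounded number of variables. Our purpose
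is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{YS}}]\label{thm:main}
Suppose that $A$ is a finite ai-semiring and that $\mathcal W$ is a
variety with $\mathcal N\subseteq\mathcal W\subseteq\Var(A)$. Then for
each $n\ge1$ some finite commutative flat semiring $B_n$ is
multiplicatively nilpotent, satisfies $x^2\approx y^2$, and has the
following properties:
\begin{enumerate}[$(1)$]
\item all subsemirings of $B_n$ with at most $n$ generators lie in
$\mathcal N$;
\item $B_n\notin\Var(A)$.
\end{enumerate}
Hence $B_n\notin\mathcal W$, although all identities of $\mathcal W$ in
at most $n$ variables hold in $B_n$, and $\mathcal W$ is of infinite
axiomatic rank.
\end{theorem}

\begin{corollary}[\cite{WYW,YS}]
The semiring $S_7$ is strongly nonfinitely based.
\end{corollary}

\begin{proof}
If $A$ is finite and $S_7\in\Var(A)$, then $\mathcal W=\Var(A)$ contains
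$\mathcal N$. It is therefore of infinite axiomatic rank and has no
finite basis.
\end{proof}

We keep the plan common to~\cite{WYW} and~\cite{YS}. One looks for a
hypergraph with two properties. Locally, no edge should be covered by a
few other edges. Globally, whatever values in $A$ are given to the
vertices, the product of all the vertices should equal the product
along a suitably ordered edge. Both papers describe the letter counts
of words with a given product by semilinear sets, and then obtain the
hypergraph from probability estimates for random sets with small
pairwise intersections.

The main new point is that edges may be allowed large intersections,
and that a suitable hypergraph can then be written down. We cut one
long word into segments. An edge consists of a few entire segments,
which will supply the required product, and a short piece of each
remaining segment. The short pieces keep the edge from being covered,
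and a one-line diagonal argument finds an edge in which they do not
disturb the product. Neither semilinearity nor probability is needed.
The second simplification is to define $B_n$ as the syntactic semiring
of the set of edges. This removes the three types of elements, the
cancellation analysis and the Rees quotients
of~\cite[Sections~3 and~4]{YS}, as well as the analysis of equational
deductions in~\cite[Lemma~3.2]{WYW}. The price is size: our hypergraphs
grow like a tower of exponentials, and we do not recover the
supplementary quantitative result~\cite[Theorem~9.2]{YS}.

Several ingredients are borrowed, although everything we use is proved
below. Lemma~\ref{lem:private} is due to Wang, Yin and
Wang~\cite[Lemma~3.1]{WYW}; it rests on the transversals
of~\cite[Proposition~5.5]{JRZ}, and~\cite[Lemma~4.2]{YS} is related.
The form of the separating identity is that of~\cite{WYW,YS}. Syntactic
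semirings were introduced by Pol\'ak~\cite{Polak}, and cover-free
families by Kautz and Singleton~\cite{KS}. Lemma~\ref{lem:diagonal} is a
many-coloured, closed form of the recursive construction of
unsatisfiable linear CNF formulas found by Porschen, Speckenmeyer and
Zhao~\cite{PSZ} and by Scheder~\cite{Sch07}; see
also~\cite[Section~2]{Sch10}. Inserting loops into a short word that
visits all the relevant states is a device familiar from proofs of
Parikh's theorem~\cite{Parikh}, and our way of recording those states
is the prefix expansion of Birget and Rhodes~\cite{BR}.

Section~\ref{sec:prelim} contains the one fact about $S_7$ that we need.
In Sections~\ref{sec:semiring} and~\ref{sec:local} we attach a semiring
to a cover-free hypergraph and place its small subsemirings in
$\mathcal N$. The hypergraph is defined in Section~\ref{sec:hypergraph}
and the separating identity is verified in Section~\ref{sec:identity}.
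Section~\ref{sec:proof} completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and hypergraphs}

For a set $X$ of variables, $X^+$ is the free semigroup, $X_c^+$ the free
commutative semigroup, and $X_c^*=X_c^+\cup\{\varepsilon\}$ the free
commutative monoid on $X$. The set of variables of a word $w$ is
$\cont(w)$, and $w$ is \emph{linear} if no variable occurs in it twice.
An \emph{ordering} of a set $E\subseteq X$ is a linear word $w\in X^+$
with $\cont(w)=E$. We identify a finite subset of $X$ with the product
of its elements in $X_c^*$. When dealing with commutative ai-semirings,
we write terms as sums of words from $X_c^+$.

A \emph{hypergraph} $\HH=(X,\EE)$ consists of a finite set $X$ of
variables and a nonempty set $\EE$ of nonempty subsets of $X$, called
\emph{edges}. It is \emph{$r$-cover-free} if no edge is contained in the
union of $r$ or fewer other edges.

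\subsection{Identities of \texorpdfstring{$S_7$}{S7}}

\begin{lemma}[{\cite[Lemma~3.1]{WYW}}]\label{lem:private}
Let $e_1,\ldots,e_s\in X_c^+$ be linear, and suppose that each $e_i$
contains a variable $z_i$ that occurs in no $e_j$ with $j\ne i$. If
$S_7\models e_1+\cdots+e_s\approx f_1+\cdots+f_h$, where
$f_1,\ldots,f_h\in X_c^+$, then each $f_j$ is one of $e_1,\ldots,e_s$.
\end{lemma}

\begin{proof}
Fix $f=f_j$. Let $Z$ be a set of variables meeting every $e_i$ exactly
once. Send the variables in $Z$ to $a$ and all others to $1$. The left
side takes the value $a$, and by flatness so does $f$. Thus variables
from $Z$ occur exactly once in $f$ in total.

Taking $Z=\{z_1,\ldots,z_s\}$ and renumbering, we may assume that $f$
contains $z_1$ once and none of $z_2,\ldots,z_s$. For an arbitrary
variable $x$, we may next take the disjoint union
\[
 Z=\{x\}\cup\{z_i:x\notin\cont(e_i)\}.
\]
Its second part accounts for no occurrence in $f$ if $x\in\cont(e_1)$,
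and for one otherwise. So $x$ occurs once in $f$ in the first case and
not at all in the second. That is, $f=e_1$.
\end{proof}

\section{Semirings of cover-free hypergraphs}\label{sec:semiring}

Let $\HH=(X,\EE)$ be a $2$-cover-free hypergraph. For $u\in X_c^+$, let
\[
 [u]=\{w\in X_c^*:uw\in\EE\}
\]
be the set of words that complete $u$ to an edge. On
$B(\HH)=\{[u]:u\in X_c^+\}$ define
\[
 [u]+[v]=[u]\cap[v],\qquad [u][v]=[uv].
\]

\begin{lemma}\label{lem:semiring}
These operations make $B(\HH)$ a finite commutative flat semiring with
zero $\varnothing$. It is multiplicatively nilpotent and all its
squares are zero.
\end{lemma}

\begin{proof}
The formula
\begin{equation}\label{eq:preimage}
 [uv]=\{w\in X_c^*:vw\in[u]\}
\end{equation}
shows that $[uv]$ depends on $u$ only through $[u]$, and the same holds
for $v$ by symmetry. Hence multiplication is well defined, associative
and commutative. Since $[u]=\varnothing$ for every nonlinear word $u$,
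the set $B(\HH)$ is finite, $\varnothing$ is its multiplicative zero,
and all squares and all products of $|X|+1$ elements are zero.

Suppose that $w\in[u]\cap[v]$, and let $w'\in[u]$. The edge $uw$ is
contained in the union of the edges $vw$ and $uw'$, so it equals one of
them. Thus $u=v$ or $w=w'$, and in both cases $w'\in[v]$. By symmetry,
$[u]=[v]$. Distinct elements of $B(\HH)$ are therefore disjoint, so
$B(\HH)$ is closed under intersection and its addition is flat.
Finally, distributivity follows from~\eqref{eq:preimage}, because taking
preimages under $w\mapsto vw$ preserves intersections.
\end{proof}

\section{Subsemirings with few generators}\label{sec:local}

\begin{theorem}\label{thm:local}
If $n\ge1$ and $\HH$ is $2^n$-cover-free, then each subsemiring of
$B(\HH)$ with at most $n$ generators lies in $\mathcal N$.
\end{theorem}

\begin{proof}
Let $C$ be generated by $[g_1],\ldots,[g_n]$. Since squares are zero,
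$C$ satisfies $x^2y\approx x^2$. It remains to check an arbitrary
identity of $S_7$ under an arbitrary assignment into $C$.

Write the value of each variable as a sum of products of the $[g_i]$,
and substitute for that variable the same sum of products of the words
$g_i$. After expansion we obtain an identity
\[
 u_1+\cdots+u_s\approx v_1+\cdots+v_h
\]
of $S_7$, in which $u_1,\ldots,u_s\in X_c^+$ are distinct products of
the $g_i$. The two values to be compared are $\bigcap_i[u_i]$ and
$\bigcap_j[v_j]$.

Let $w\in\bigcap_i[u_i]$, so that $u_1w,\ldots,u_sw$ are distinct edges.
Edges are linear, so no $u_i$ uses any of $g_1,\ldots,g_n$ twice, and
therefore $s\le2^n$. As $\HH$ is $2^n$-cover-free, each of these edges
contains a variable lying in none of the others. By
Lemma~\ref{lem:private}, applied to
\[
 u_1w+\cdots+u_sw\approx v_1w+\cdots+v_hw,
\]
every $v_jw$ is an edge. Hence $w\in\bigcap_j[v_j]$. The reverse
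inclusion follows by exchanging the sides of the identity.
\end{proof}

\section{An explicit cover-free hypergraph}\label{sec:hypergraph}

Fix integers $m\ge1$ and $r\ge2$, and put
\[
 d=m2^m,\qquad k=r(d+1)+1.
\]
Let $T$ be the set of nonempty subsets of $\{1,\ldots,m\}$. Define
finite sets $P_0,\ldots,P_k$ by
\begin{align*}
 P_0&=\{R\subseteq\{1,\ldots,k\}:|R|\le d\},\\
 P_j&=\{\text{all maps }P_0\times\cdots\times P_{j-1}\to T\}
 \qquad(1\le j\le k).
\end{align*}
A \emph{point} is a tuple $p=(p_0,\ldots,p_k)\in P_0\times\cdots\times P_k$.
For $1\le j\le k$, put
\[
 \ell_j(p)=(p_0,\ldots,p_{j-1},*,p_{j+1},\ldots,p_k),\qquad
 \tau_j(p)=p_j(p_0,\ldots,p_{j-1})\in T,
\]
where $*$ is a new symbol. We call $\ell_j(p)$ the \emph{line} through
$p$ in \emph{direction} $j$. One may think of $\tau_j(p)$ as a guess
made by $p$ about the colour of this line. However the lines are
coloured, some point guesses correctly in every direction.

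\begin{lemma}\label{lem:diagonal}
For every map $\chi$ from the set of lines to $T$ and every $R\in P_0$,
there is a point $p$ with $p_0=R$ and $\tau_j(p)=\chi(\ell_j(p))$ for
$1\le j\le k$.
\end{lemma}

\begin{proof}
Define the maps $p_k,p_{k-1},\ldots,p_1$, in this order, by
\[
 p_j(y_0,\ldots,y_{j-1})=\chi(y_0,\ldots,y_{j-1},*,p_{j+1},\ldots,p_k),
\]
and put $p_0=R$. Now evaluate $p_j$ at $(p_0,\ldots,p_{j-1})$.
\end{proof}

Let $X$ consist of distinct variables $x_{\ell,0},\ldots,x_{\ell,m}$ for
each line $\ell$. Order the lines of each direction arbitrarily, and
define words in $X^+$ by
\[
 q_j=\prod_{\ell\text{ of direction }j}
       x_{\ell,0}x_{\ell,1}\cdots x_{\ell,m},
 \qquad q=q_1q_2\cdots q_k.
\]
Thus $q$ is an ordering of $X$, cut into the segments $q_j$. The
hypergraph $\HH_{m,r}$ has vertex set $X$ and, for each point $p$, the
edge
\[
 E_p=\bigcup_{j\in p_0}\cont(q_j)\ \cup\
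 \{x_{\ell_j(p),i}:1\le j\le k,\ i\in\tau_j(p)\}.
\]

\begin{lemma}\label{lem:coverfree}
The hypergraph $\HH_{m,r}$ is $r$-cover-free, and $X$ is not an edge.
\end{lemma}

\begin{proof}
Let $p$ and $p'$ be distinct points. The edge $E_{p'}$ can contain a
variable $x_{\ell_j(p),i}$ only if $j\in p'_0$ or
$\ell_j(p')=\ell_j(p)$. The first condition holds for at most $d$
directions $j$. The second holds for at most one, since it says that
$p$ and $p'$ differ only in coordinate $j$. Given $r$ or fewer points
$p'\ne p$, the inequality $k>r(d+1)$ therefore leaves a direction $j$
for which both conditions fail for all of them. For $i\in\tau_j(p)$,
the variable $x_{\ell_j(p),i}$ lies in $E_p$ and in none of these
$E_{p'}$.

For the last assertion, choose a direction $j\notin p_0$. Then
$x_{\ell_j(p),0}\notin E_p$.
\end{proof}

\section{The separating identity}\label{sec:identity}

Let $t$ be the sum of all orderings of all edges of $\HH_{m,r}$.

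\begin{proposition}\label{prop:identity}
The identity $t\approx t+q$ holds in every ai-semiring with at most $m$
elements, and fails in $B(\HH_{m,r})$.
\end{proposition}

\begin{proof}
Let $A$ be an ai-semiring with $|A|\le m$, and let
$\varphi:X^+\to(A,\cdot)$ be a homomorphism. Since addition is
idempotent, the first assertion will follow once we find an ordering of
an edge whose value under $\varphi$ is $\varphi(q)$. Define the
\emph{profile} of $w\in X^+$ to be the pair
\[
 \bigl(\varphi(w),\ \{\varphi(u):u\text{ is a nonempty prefix of }w\}\bigr),
\]
where $w$ counts as a prefix of itself. There are at most $m2^m=d$
profiles. If $w$ and $w'$ have the same profile, then so do $wv$ and
$w'v$ for every word $v$.

\smallskip\noindent
\textbf{Step 1.} A few segments have the profile of $q$.
For a nonempty set $R=\{j_1<\cdots<j_s\}$ of directions, write
$q_R=q_{j_1}\cdots q_{j_s}$. Choose $R$ of least size such that $q_R$
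has the profile of $q$; the set of all directions is a candidate. The
$s$ words $q_{j_1}\cdots q_{j_i}$, $1\le i\le s$, have distinct
profiles. Indeed, if the profiles agreed for $i<i'$, we could delete
$j_{i+1},\ldots,j_{i'}$ from $R$. Hence $s\le d$, that is, $R\in P_0$.

\smallskip\noindent
\textbf{Step 2.} Inserting loops.
Call $v\in X^+$ a \emph{loop} if $q$ has a prefix $uv$ with $u\in X^+$
and $\varphi(uv)=\varphi(u)$. Such a loop can be inserted into any word
$w$ having the profile of $q$ without changing that profile. To see
this, use the equality of profiles to write $w=w'w''$ with $w'\in X^+$
and $\varphi(w')=\varphi(u)$. Then $\varphi(w'v)=\varphi(w')$. So
$w'vw''$ has the same value as $w$, and its prefix values are those of
$w$ together with the elements $\varphi(w'v')=\varphi(uv')$ for prefixes
$v'$ of $v$. The latter are prefix values of $q$, hence already of $w$.

\smallskip\noindent
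\textbf{Step 3.} Choosing the edge.
For each line $\ell$, two of the $m+1$ prefixes of $q$ ending in
$x_{\ell,0},\ldots,x_{\ell,m}$ have the same value. Thus
$v_\ell=x_{\ell,i+1}\cdots x_{\ell,i'}$ is a loop for some
$0\le i<i'\le m$. Put $\chi(\ell)=\{i+1,\ldots,i'\}\in T$, and let $p$
be the point that Lemma~\ref{lem:diagonal} provides for $\chi$ and $R$.
Starting from $q_R$, use Step~2 to insert the loops $v_{\ell_j(p)}$ for
the directions $j\notin R$, one after another. Since $p_0=R$ and
$\tau_j(p)=\chi(\ell_j(p))$, the result is an ordering of $E_p$. It has
the profile of $q$, and in particular the value $\varphi(q)$.

\smallskip
It remains to refute the identity in $B(\HH_{m,r})$. Send each $x\in X$
to $[x]$. The value of $t$ is $\bigcap_p[E_p]$, which contains the empty
word $\varepsilon$. The value of $q$ is $[X]$, which does not contain
$\varepsilon$ because $X$ is not an edge. As addition is intersection,
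$t$ and $t+q$ take different values.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=|A|$ and $r=2^n$. The hypergraph $\HH_{m,r}$ is $2^n$-cover-free
by Lemma~\ref{lem:coverfree}, so we may set $B_n=B(\HH_{m,r})$. By
Lemma~\ref{lem:semiring}, this is a finite commutative flat semiring
that is multiplicatively nilpotent and satisfies $x^2\approx y^2$.
Theorem~\ref{thm:local} gives~(1). Proposition~\ref{prop:identity}
gives~(2), and so $B_n\notin\mathcal W$.

Any assignment of at most $n$ variables into $B_n$ has its values in a
subsemiring that lies in $\mathcal N\subseteq\mathcal W$, by~(1). Hence
all identities of $\mathcal W$ in at most $n$ variables hold in $B_n$,
and they do not define $\mathcal W$. Since $n$ was arbitrary,
$\mathcal W$ is of infinite axiomatic rank.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
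J.-C. Birget and J. Rhodes,
\emph{Almost finite expansions of arbitrary semigroups},
J. Pure Appl. Algebra \textbf{32} (1984), 239--287.

\bibitem{GJRZ}
Z. Gao, M. Jackson, M. Ren and X. Zhao,
\emph{The finite basis problem for additively idempotent semirings that
relate to $S_7$}, arXiv:2501.19049.

\bibitem{JRZ}
M. Jackson, M. Ren and X. Zhao,
\emph{Nonfinitely based ai-semirings with finitely based semigroup
reducts}, J. Algebra \textbf{611} (2022), 211--245.

\bibitem{KS}
W. H. Kautz and R. C. Singleton,
\emph{Nonrandom binary superimposed codes},
IEEE Trans. Inform. Theory \textbf{10} (1964), 363--377.

\bibitem{Parikh}
R. J. Parikh, \emph{On context-free languages},
J. Assoc. Comput. Mach. \textbf{13} (1966), 570--581.

\bibitem{Polak}
L. Pol\'ak, \emph{Syntactic semiring of a language},
Mathematical Foundations of Computer Science 2001,
Lecture Notes in Comput. Sci. \textbf{2136}, Springer, 2001, 611--620.

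\bibitem{PSZ}
S. Porschen, E. Speckenmeyer and X. Zhao,
\emph{Linear CNF formulas and satisfiability},
Discrete Appl. Math. \textbf{157} (2009), 1046--1068.

\bibitem{Sch07}
D. Scheder, \emph{Unsatisfiable linear $k$-CNFs exist, for every $k$},
arXiv:0708.2336.

\bibitem{Sch10}
D. Scheder, \emph{Unsatisfiable linear CNF formulas are large and
complex}, Proc. STACS 2010, 621--632; arXiv:0905.1587.

\bibitem{Wang}
A. Wang, \emph{The finite basis problem for five-element additively
idempotent semirings}, arXiv:2611.35396.

\bibitem{WYW}
L. Wang, Q. Yin and A. Wang,
\emph{The strong nonfinite basis property of $S_7$}, arXiv:2610.13980.

\bibitem{WRZ}
Y. Wu, M. Ren and X. Zhao,
\emph{The additively idempotent semiring $S_7^0$ is nonfinitely based},
arXiv:2308.03101.

\bibitem{YS}
M. Yue and X. Shao,
\emph{Strong nonfinite basability of the three-element flat semiring
$S_7$}, arXiv:2610.14068.

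\bibitem{ZRCS}
X. Zhao, M. Ren, S. Crvenkovi\'c, Y. Shao and P. Dapi\'c,
\emph{The variety generated by an ai-semiring of order three},
Ural Math. J. \textbf{6} (2020), no.~2, 117--132.

\end{thebibliography}

\end{document}
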